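\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.03in]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Short Proofs for Uneven Orthogonal Mass Partitions in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 52A37; Secondary 52A38.}
\keywords{mass partitions, orthogonal partitions, Gaussian perturbations, affine symmetry}

\begin{document}

\begin{abstract}
B\'ar\'any conjectured that some planar measures cannot be cut by two perpendicular lines into consecutive masses $t,t,1/2-t,1/2-t$. Mart\'inez-Sandoval proved this for every $0<t<1/4$, with smooth, centrally symmetric, strongly log-concave examples near the Gaussian. He also showed that the cut exists whenever the measure has an orientation-reversing affine symmetry.

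We give short proofs of both theorems. Our counterexamples come from the fact that a mixed partial derivative integrates over a quadrant to the value of the function at the corner. They need no Gaussian moments, implicit differentiation or asymptotic expansion. The symmetry theorem follows from the fact that every affine bijection of the plane preserves some right angle.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Literature overview}
A mass partition problem asks for a division of a measure into prescribed amounts by cuts of a prescribed kind; the area is surveyed in \cite{RS}. One of its basic facts is that two perpendicular lines suffice to quarter a continuous planar mass \cite{Gr}. We consider what happens when the four parts are required to be unequal.

A Borel probability measure on $\R^2$ is \emph{line-null} if every line has mass zero. An \emph{orthogonal $t$-partition} of such a measure is a pair of perpendicular lines whose four regions, read around the crossing point, have masses
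\[
 t,\quad t,\quad \frac12-t,\quad \frac12-t.
\]
Two questions about these partitions are recorded in \cite{Ba}.

\begin{problem}[Gr\"unbaum]\label{q:body}
Does normalized area on a planar convex body always have an orthogonal $t$-partition, for each $0\le t\le1/4$?
\end{problem}

\begin{problem}[B\'ar\'any]\label{q:measure}
Is the same true of every line-null probability measure?
\end{problem}

Arocha, Jer\'onimo-Castro, Montejano and Rold\'an-Pensado \cite{AJMR} answered Problem~\ref{q:body} affirmatively for sufficiently elongated bodies. B\'ar\'any expected a negative answer to Problem~\ref{q:measure}. Mart\'inez-Sandoval \cite{MS} established this by perturbing the Gaussian, a method that Sober\'on \cite{So} had used for equipartitions of $\R^4$. The paper \cite{MS} also gives a positive answer under a symmetry hypothesis, as well as a computer-certified finite counterexample that we do not revisit. To our knowledge, its proofs are the only earlier ones.

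\subsection{Our results}
Our main purpose is a simpler proof of the counterexample theorem \cite[Theorem~1.4]{MS}.

\begin{theorem}[Mart\'inez-Sandoval]\label{thm:negative}
Let $0<t<1/4$. Every $C^2(\R^2)$-neighborhood of the standard Gaussian density contains a probability density that is smooth, strictly positive, centrally symmetric and strongly log-concave, and that has no orthogonal $t$-partition.
\end{theorem}

The proof in \cite{MS} uses polynomial perturbations with carefully matched coefficients. It evaluates truncated Gaussian moments, follows the cutting lines by implicit differentiation, and expands the resulting imbalance to second order.

We use three compactly supported perturbations, each with a single task. The first moves the line that cuts off mass $2t$, and creates no imbalance at all. The second creates an imbalance that is positive along the moved lines, except in four directions. The third is positive in those four directions. Only signs matter, so no constants have to be matched and there are no error terms.

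We also reprove the symmetry theorem \cite[Theorem~1.5]{MS}. It is stated there for involutions, a hypothesis that we do not use.

\begin{theorem}[Mart\'inez-Sandoval]\label{thm:positive}
A line-null probability measure that is preserved by an orientation-reversing affine bijection of $\R^2$ has an orthogonal $t$-partition for each $0\le t\le1/4$.
\end{theorem}

The original proof constructs a circle map by a monotonicity lemma, finds the affine transformation law of an associated integral, and then regularizes the measure. We replace these steps by one application of the intermediate value theorem.

\subsection{Organization}
Section~\ref{sec:notation} expresses a partition as two equations. Section~\ref{sec:negative} proves Theorem~\ref{thm:negative}, and Section~\ref{sec:positive} proves Theorem~\ref{thm:positive} independently of it. Section~\ref{sec:discussion} identifies the ideas taken from earlier work. No result of \cite{MS} is used in the proofs.

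\section{Notation and conventions}\label{sec:notation}

As in \cite{MS}, a single halving line counts as a degenerate partition when $t=0$. Such a line always exists, so we assume $t>0$ and write $p=2t$. Polar coordinates are denoted by $(r,\alpha)$, and the coordinates rotated through $\theta$ by
\[
 U_\theta=x\cos\theta+y\sin\theta,\qquad V_\theta=-x\sin\theta+y\cos\theta.
\]
For an integrable function $f$, define its \emph{mass} and its \emph{defect} on the half-plane $\{U_\theta\ge b\}$ by
\[
 M_f(\theta,b)=\int_{U_\theta\ge b}f,\qquad
 D_f(\theta,b)=\int_{U_\theta\ge b}\sgn(V_\theta)\,f.
\]
Both are linear in $f$, continuous in $(\theta,b)$, and bounded by $\|f\|_1$. We call $f$ \emph{even} if $f(-x,-y)=f(x,y)$.

In this section and the next, $0<t<1/4$ is fixed and $g$ is the standard Gaussian density. By rotational symmetry, $D_g=0$ and $M_g$ does not depend on $\theta$. Define $q>0$ by $M_g(\theta,q)=p$, and let $X$ be the compact cylinder
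\[
 X=(\R/2\pi\Z)\times[0,2q].
\]

\begin{lemma}\label{lem:equations}
Let $\rho$ be an even, strictly positive probability density with $\|\rho-g\|_1<p-M_g(0,2q)$. If $\rho$ has an orthogonal $t$-partition, then $M_\rho=p$ and $D_\rho=0$ at some point of $X$.
\end{lemma}

\begin{proof}
The two regions of mass $t$ form a half-plane $\{U_\theta\ge b\}$ with $M_\rho(\theta,b)=p$. The other line halves $\rho$. So does the parallel line $V_\theta=0$, and the two coincide because $\rho>0$. Hence $D_\rho(\theta,b)=t-t=0$. Finally, $M_\rho(\theta,0)=1/2>p>M_\rho(\theta,2q)$, so $0<b<2q$.
\end{proof}

\section{The negative result: three perturbations}\label{sec:negative}

The following identity lets us prescribe how a defect depends on $b$.

\begin{lemma}\label{lem:corner}
Let $\Psi(x,y)=\psi(r)$ be smooth, radial and compactly supported, and let $f=\Psi_{xy}$. Then $f$ is even, $\int f=0$, and for $b\ge0$,
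\[
 D_f(\theta,b)=2\psi(b)\cos2\theta,\qquad
 M_f(\theta,b)=-\frac{\sin2\theta}{2}\int_\R\Psi_x(b,s)\dd s.
\]
\end{lemma}

\begin{proof}
The first two claims are immediate. The function $\Psi$ has the same expression in the coordinates $(U,V)=(U_\theta,V_\theta)$ as in $(x,y)$, and the chain rule gives
\[
 f=\tfrac12\sin2\theta\,(\Psi_{UU}-\Psi_{VV})+\cos2\theta\,\Psi_{UV}.
\]
The first summand is even in $V$ and contributes only to $M_f$. The second is odd in $V$ and contributes only to $D_f$. By the fundamental theorem of calculus,
\[
 \int_{U\ge b,\,V\ge0}\Psi_{UV}=\psi(b),\qquad
 \int_{U\ge b}\Psi_{UU}=-\int_\R\Psi_U(b,V)\dd V,\qquad
 \int_{U\ge b}\Psi_{VV}=0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:three}
There are even, smooth, compactly supported functions $f_1,f_2,f_3$, each of integral zero, such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $D_{f_1}=0$ on $X$, and $M_{f_1}(\theta,q)=\sin2\theta$;
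\item $D_{f_2}(\theta,b)=(b^2-q^2)\sin2\theta$ on $X$;
\item $D_{f_3}(\theta,q)>0$ whenever $\sin2\theta=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a nonzero smooth function $\psi\ge0$ supported in $(2q,3q)$.

(a) Apply Lemma~\ref{lem:corner} to $\Psi=\psi(r)$. The defect of $\Psi_{xy}$ vanishes on $X$. Substituting $r=\sqrt{q^2+s^2}$ and integrating by parts, we get
\[
 \int_\R\Psi_x(q,s)\dd s
 =2q\int_{2q}^{3q}\frac{\psi'(r)}{(r^2-q^2)^{1/2}}\dd r
 =2q\int_{2q}^{3q}\frac{r\,\psi(r)}{(r^2-q^2)^{3/2}}\dd r>0.
\]
So a constant multiple of $\Psi_{xy}$ serves as $f_1$.

(b) Let $\Phi$ be smooth, radial, compactly supported, and equal to $(r^2-q^2)/2$ for $r\le2q$. By Lemma~\ref{lem:corner}, the defect of $\Phi_{xy}$ on $X$ is $(b^2-q^2)\cos2\theta$. Let $f_2$ be $\Phi_{xy}$ rotated counterclockwise through $\pi/4$; this replaces $\theta$ by $\theta-\pi/4$.

(c) Take $f_3=\psi(r)\sin4\alpha$. It has integral zero and is invariant under quarter turns, so it is even and we need only consider $\theta=0$. The half-plane $x\ge q$ meets a circle of radius $r>q$ about the origin in an arc $|\alpha|\le\beta$ with $0<\beta<\pi/2$. On this arc,
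\[
 \int_{-\beta}^{\beta}\sgn(\alpha)\sin4\alpha\dd\alpha=\sin^22\beta>0.
\]
Integrating against $\psi(r)\,r\dd r$ gives $D_{f_3}(0,q)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
\emph{Step 1: moving the lines.}
Take $\varepsilon>0$ small enough that $\rho_0=g+\varepsilon f_1$ is strictly positive, and consider the compact set
\[
 \Gamma=\{(\theta,b)\in X: M_{\rho_0}(\theta,b)=p\}.
\]
The function $M_{\rho_0}$ is strictly decreasing in $b$, and $M_{\rho_0}(\theta,q)=p+\varepsilon\sin2\theta$ by (a). Therefore
\begin{equation}\label{eq:sign}
 \sgn(b-q)=\sgn(\sin2\theta)\qquad\text{on }\Gamma,
\end{equation}
where $\sgn0=0$.

\emph{Step 2: a defect of one sign.}
By (b) and \eqref{eq:sign}, we have $D_{f_2}\ge0$ on $\Gamma$, with equality only where $b=q$ and $\sin2\theta=0$. At those points $D_{f_3}>0$ by (c). Thus $D_{f_2}$ has a positive lower bound on the compact set $\Gamma\cap\{D_{f_3}\le0\}$. For a sufficiently large $N>0$, the function $h=Nf_2+f_3$ then satisfies
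\[
 D_h>0\qquad\text{on }\Gamma.
\]

\emph{Step 3: the counterexample.}
The compact set $Z=\{(\theta,b)\in X:D_h(\theta,b)=0\}$ misses $\Gamma$, so there is $c>0$ with $|M_{\rho_0}-p|\ge c$ on $Z$. Put
\[
 \rho=\rho_0+\delta h,\qquad\text{where }\delta>0\text{ and }\delta\|h\|_1<c.
\]
On $X$ we have $D_{\rho_0}=0$ by (a), so $D_\rho=\delta D_h$ vanishes only on $Z$. On $Z$, however,
\[
 |M_\rho-p|\ge c-\delta\|h\|_1>0.
\]
Hence the equations $M_\rho=p$ and $D_\rho=0$ have no common solution in $X$.

It remains to check the properties of $\rho$. It is smooth and even, and has integral one. Write $\rho=g(1+\varphi)$, where $\varphi=(\varepsilon f_1+\delta h)/g$ is smooth and compactly supported. By choosing first $\varepsilon$ and then $\delta$ small, we make $\|\varphi\|_{C^2}$ as small as we wish. Then $\rho$ is strictly positive, it is as close to $g$ as desired in both $C^2$ and $L^1$, and
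\[
 \nabla^2(-\log\rho)=I-\nabla^2\log(1+\varphi)\succeq\tfrac12I.
\]
So $\rho$ is strongly log-concave, and by Lemma~\ref{lem:equations} it has no orthogonal $t$-partition.
\end{proof}

\section{The positive result: a preserved right angle}\label{sec:positive}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Let $\mu$ be the measure and let $0<t\le1/4$. Since $\mu$ is line-null, for each $\theta$ there are \emph{thresholds} $a,b$ with $\mu\{V_\theta\ge a\}=1/2$ and $\mu\{U_\theta\ge b\}=p$. Set
\[
 \Delta(\theta)=\mu\{U_\theta\ge b,\ V_\theta\ge a\}-t.
\]
This does not depend on the choice of thresholds, because nested half-planes of equal mass differ by a null set. A zero of $\Delta$ gives an orthogonal $t$-partition.

We first check that $\Delta$ is continuous. Each of the lines $V_\theta=a$ and $U_\theta=b$ has mass at least $p$ on both sides, so it meets a fixed disk of mass greater than $1-p$. The thresholds are therefore bounded. If $\theta_n\to\theta$, every subsequence has a further subsequence along which the thresholds converge. The indicator functions of the half-planes then converge off the two limiting lines, hence $\mu$-almost everywhere. By dominated convergence, the limits are thresholds for $\theta$, and $\Delta(\theta_n)\to\Delta(\theta)$ along that subsequence. This proves continuity.

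Now let $A$ be the symmetry, and let $L$ be its linear part. If $e_1,e_2$ is a positively oriented orthonormal eigenbasis of $L^TL$, then $Le_1\perp Le_2$. Let $\theta$ and $\theta'$ be the polar angles of $e_1$ and $Le_1$. Since $\det L<0$,
\[
 U_{\theta'}\circ A=\sigma_1U_\theta+c_1,\qquad
 V_{\theta'}\circ A=-\sigma_2V_\theta+c_2,
\]
where $\sigma_i=\|Le_i\|>0$ and $c_1,c_2$ are constants. Let $a,b$ be thresholds for $\theta$. Then $A$ maps $\{U_\theta\ge b\}$ and $\{V_\theta\le a\}$ onto half-planes $\{U_{\theta'}\ge b'\}$ and $\{V_{\theta'}\ge a'\}$. As $A$ preserves $\mu$, the numbers $a',b'$ are thresholds for $\theta'$, and
\[
 \Delta(\theta')=\mu\{U_\theta\ge b,\ V_\theta\le a\}-t
 =p-\bigl(\Delta(\theta)+t\bigr)-t=-\Delta(\theta).
\]
By the intermediate value theorem, $\Delta$ has a zero.
\end{proof}

\section{Discussion and further directions}\label{sec:discussion}

\subsection*{Relation to earlier arguments}
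The mechanism behind Theorem~\ref{thm:negative} is due to Mart\'inez-Sandoval \cite[Section~4]{MS}. There too, a perturbation of angular frequency two moves the threshold, the motion produces a defect, and a term of frequency four completes the construction. What is new here is Lemma~\ref{lem:corner} and the separation of tasks that it permits. Since $f_1$ has exactly zero defect on all of $X$, the defect of $\rho$ is exactly $\delta D_h$. All we need to know about the motion of the threshold is then its sign \eqref{eq:sign}.

Compactly supported perturbations of the Gaussian appear in Sober\'on's work \cite{So}. So does the general plan of reducing to finitely many zeros and removing them by a further perturbation.

In Section~\ref{sec:positive}, rotating a pair of lines until a defect changes sign is the classical method for $t=1/4$. The preserved right angle is the singular value decomposition. Our contribution is to notice that it supplies the two opposite signs. We do not recover the affine transformation law of \cite[Section~6]{MS}, which has independent interest.

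\subsection*{Other radial densities}
The Gaussian served only to make $\rho$ smooth and strongly log-concave. The rest of Sections~\ref{sec:notation} and~\ref{sec:negative} applies to any continuous, strictly positive, rotation-invariant probability density $g$. For each $0<t<1/4$, every such density therefore loses all its orthogonal $t$-partitions under some arbitrarily small, smooth, compactly supported perturbation.

\subsection*{Remaining questions}
Theorem~\ref{thm:positive} applies directly to convex bodies with an orientation-reversing affine automorphism, which include the triangles and trapezoids treated in \cite[Section~7]{MS}. Our counterexamples do not settle Problem~\ref{q:body}. They rely on changing the density over a range of radii, which is not possible for a uniform measure on a convex body.

\end{document}
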